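\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{refo}[equation]{Reformulation}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\kk}{\mathbf k}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Tilted cuts and convolution of perverse sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kapranov and Soibelman that one-sided
transports between vanishing cycles are multiplicative under additive convolution
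of perverse sheaves on $\CC$. It compares two ways of tilting a cut and uses the
fact that a sum of parallel rays is a ray. The proof works over any field and
for stalks of any dimension. The Thom--Sebastiani isomorphism and the Leibniz
rule for alien derivatives are obtained along with it.
\end{abstract}

\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

In \'Ecalle's alien calculus \cite{E}, the singularities of a function along a
ray are collected into a Stokes operator. This operator respects convolution, so
the components of its logarithm are derivations. Kapranov and Soibelman
\cite{KS} found the counterpart of this fact for the category $\Perv^0(\CC)$ of
perverse sheaves on $\CC$ with finitely many singularities and no cohomology.
Their main theorem \cite[Th.~2.3.2]{KS} expresses the one-sided transports of a
convolution as tensor products of those of the factors. Their proof, modelled on
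an analytic argument of Sauzin \cite{S}, follows a local cohomology class across
a product of two perturbed rays in $\CC^2$ and finds its variation at the far
end by Verdier duality.

\medskip

The purpose of this note is to replace that analysis by an argument in one
variable. Tilt the given direction slightly to the left or to the right. A
vanishing cycle $\phi$ at $a$ is then the singular part of a unique section
$\tau^-\phi$, resp.\ $\tau^+\phi$, defined off the tilted ray from $a$. Since a
sum of parallel rays is a ray, uniqueness forces
\[
\tau^\pm(\phi*\psi)=\tau^\pm\phi*\tau^\pm\psi .
\]
So $(\tau^+)^{-1}\tau^-$ is multiplicative. Its matrix elements are the
transports, as one sees by crossing a single cut once. No duality is used, and
no transport of the convolution has to be computed in $\CC^2$.

\medskip

The idea of comparing two lateral decompositions is classical in resurgence. For
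holomorphic functions it is found in Candelpergher--Nosmas--Pham \cite{CNP} and
Delabaere--Pham \cite{DP}; see also the summary in \cite{G}. Our two lemmas have
predecessors as well. Lemma \ref{lem:dec} is the decomposition into vanishing
cycles of \cite{GMV,KKP}, see also \cite{YZ}. For $\kk=\CC$ and finite rank,
Lemma \ref{lem:cross} is the formula of Malgrange \cite{M} and
D'Agnolo--Hien--Morando--Sabbah \cite{DHMS} for the Stokes matrices of the
Fourier transform. It is quoted in nearly our form in
\cite[Reformulation 2.3.13]{KS}, but is not used there to prove
multiplicativity. The basic theory of convolution on $\Perv^0(\CC)$, including
the Thom--Sebastiani theorem, is developed by Fres\'an and Jossen \cite{FJ}. Our
contribution is to deduce the theorem from the two lemmas, each proved directly
in a few lines, without Fourier transform or $D$-modules.

\medskip

There are two chapters. Chapter \ref{ch:def} contains the definitions. Chapter
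\ref{ch:main} states and proves the theorem, and then derives the Leibniz rule.
It also supplies a sign, for avoidances on the right, which is missing from the
statement in \cite{KS}. The Appendix reproves, in arbitrary rank, the known
facts about $\Perv^0(\CC)$ that the statement presupposes. Thus we rely only on
general sheaf theory \cite[Ch.~II]{KaS}.

\section{Perverse sheaves and their convolution}\label{ch:def}

\subsection{Vanishing cycles and transports}

\paragraph{Generalities.}
Sheaves are sheaves of vector spaces, of any dimension, over a field $\kk$. Let
$A\subset\CC$ be finite. The objects of $\Perv^0(\CC,A)$ are the complexes
$F[1]$, where $F$ is a sheaf, locally constant off $A$, with
$H^\bullet(\CC,F)=0$ (Proposition \ref{prop:app}(a)). We drop the shift and
write $F\in\Perv^0(\CC,A)$. For closed $Y\subset\CC$, the coboundary is then an
isomorphism
\begin{equation}\label{eq:delta}
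\delta:F(\CC\setminus Y)\xrightarrow{\ \sim\ }H^1_Y(\CC,F).
\end{equation}
Recall also that for any sheaf $F$ locally constant off $A$, and any convex open
set $U\ni a$ with $U\cap A\subset\{a\}$, we have
\begin{equation}\label{eq:convex}
F(U)=F_a,\qquad H^{q}(U,F)=0\quad(q>0).
\end{equation}

\paragraph{Vanishing cycles as singular parts.}
By a \emph{cone} we mean a closed ray, or a closed sector of opening at most
$\pi/2$, with vertex $0$. For a cone $C$ and a small open disk $D_a$ centered at
$a$, put
\[
\Phi_a(F)_C=H^1_{a+C}(D_a,F)=F\bigl(D_a\setminus(a+C)\bigr)\big/F(D_a).
\]
This is zero for $a\notin A$. The class of a section $f$ is its \emph{singular
part} $\sing_a f$. Enlarging $C$ induces an isomorphism on these spaces, because
$D_a\setminus(a+C)$ is simply connected and misses $A$. For $C=\RR_{\ge0}\zeta$,
$\zeta\in S^1$, we get the space of vanishing cycles $\Phi_a(F)_\zeta$, and the
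isomorphisms just described make these spaces a local system on $S^1$. We write
$\Phi(F)=\bigoplus_a\Phi_a(F)$ and denote by $h:\Phi(F)_{-\zeta}\to\Phi(F)_\zeta$
the clockwise half-turn.

A section $f$ defined off the cut $a+\RR_{\ge0}\zeta$ has boundary values on its
two banks, left and right as seen from $a$. The jump
\[
u_a(\sing_af)=f_{\rm left}-f_{\rm right}
\]
depends only on the singular part, and is compatible with turning the cut.

Conversely, let $x$ be a germ of $F$ at $b-t\zeta$, with $t>0$ small. It extends
to the disk $D_b$ cut in the direction $\zeta$, so it has a singular part
$\sing_bx\in\Phi_b(F)_\zeta$. We can also cut $D_b$ in the direction $-\zeta$
and continue $x$ counterclockwise from the cut. This gives a class
$v_bx\in\Phi_b(F)_{-\zeta}$. Turning the second cut clockwise into the first
shows that $hv_b=\sing_b$.

\paragraph{Transports with avoidances.}
Let $a\neq b$ be in $A$, let $\zeta=(b-a)/|b-a|$, and let $a_1,\dots,a_r$ be the
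successive points of $A$ strictly between $a$ and $b$. For $\eps\in\{+,-\}^r$
let $\cont_\eps$ be continuation along $[a,b]$, passing $a_i$ on the left if
$\eps_i=-$ and on the right if $\eps_i=+$. The \emph{transport} is
\[
m^\eps_{ab}=v_b\circ\cont_\eps\circ\, u_a:\ \Phi_a(F)_\zeta\longrightarrow\Phi_b(F)_{-\zeta}.
\]
It is often more convenient to use
\[
c^\eps_{ab}=h\,m^\eps_{ab}=\sing_b\circ\cont_\eps\circ\, u_a:\
\Phi_a(F)_\zeta\longrightarrow\Phi_b(F)_\zeta .
\]
For constant $\eps$ we write $m^\pm_{ab}$ and $c^\pm_{ab}$; these maps do not
change if $A$ is enlarged.

The continuations of a germ $x$ past $a_i$ on the left and on the right differ
by $u_{a_i}\sing_{a_i}x$. This is the Picard--Lefschetz identity
\begin{equation}\label{eq:PL}
c_{ab}^{(\eps',+,\eps'')}=c_{ab}^{(\eps',-,\eps'')}-c_{a_ib}^{\eps''}\,c_{aa_i}^{\eps'}.
\end{equation}
Our conventions are thus those of \cite{KS}: the operator $1-u_bv_b$ is the
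counterclockwise monodromy, and \eqref{eq:PL} is \cite[Prop.~1.2.8]{KS}.

\subsection{Additive convolution}

Let $F\in\Perv^0(\CC,A')$, $G\in\Perv^0(\CC,A'')$, and let $s:\CC^2\to\CC$ be
addition. The convolution $Rs_*(F[1]\boxtimes G[1])$ equals $E[1]$, where
\[
E=F*G:=R^1s_*(F\boxtimes G)\in\Perv^0(\CC,A'+A''),
\]
see Proposition \ref{prop:app}(b).

\paragraph{Convolution of sections.}
Let $Y,Z,W\subset\CC$ be closed, with $Y+Z\subset W$. The cross product followed
by enlargement of supports gives
\begin{equation}\label{eq:cross}
\begin{split}
H^1_Y(\CC,F)\otimes H^1_Z(\CC,G)&\longrightarrow H^2_{Y\times Z}(\CC^2,F\boxtimes G)\\
&\longrightarrow H^2_{s^{-1}W}(\CC^2,F\boxtimes G)=H^1_W(\CC,E).
\end{split}
\end{equation}
By \eqref{eq:delta}, this assigns to $f\in F(\CC\setminus Y)$ and
$g\in G(\CC\setminus Z)$ a section $f*g\in E(\CC\setminus W)$. The construction
commutes with enlarging $Y,Z,W$, that is, with restriction of sections.

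\paragraph{The Thom--Sebastiani map.}
Let $C$ be a cone, $a=a'+a''$, and take $Y=a'+C$, $Z=a''+C$, $W=a+C$. For
$x,y\in C$ we have $|x+y|\ge\max(|x|,|y|)$. So for disks of equal radius
\[
(Y\times Z)\cap s^{-1}(D_a)\subset D_{a'}\times D_{a''}.
\]
By restriction and excision, a class on $D_{a'}\times D_{a''}$ supported in
$Y\times Z$ therefore determines such a class on $s^{-1}(D_a)$. Hence
\eqref{eq:cross} makes sense with the three disks in place of the three copies
of $\CC$. It gives a product
$*:\Phi_{a'}(F)_C\otimes\Phi_{a''}(G)_C\to\Phi_a(E)_C$. Cross products commute
with restriction to open sets, so for $f,g$ as above
\begin{equation}\label{eq:sing}
\sing_{a}(f*g)=\sing_{a'}f*\sing_{a''}g.
\end{equation}
They also commute with enlarging $C$, so we obtain a morphism of local systems
on $S^1$
\begin{equation}\label{eq:TS}
*:\Phi(F)\otimes\Phi(G)\longrightarrow\Phi(F*G).
\end{equation}
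This is the Thom--Sebastiani map, in the form in which it is used in
\cite[\S2.3]{KS}. (Conventions about shifts can change it by an overall sign,
which affects nothing below.)

\section{Stokes operators and alien derivatives}\label{ch:main}

\subsection{Multiplicativity of one-sided transports}

\paragraph{The statement.}
Put $\mu^-_{ab}=m^-_{ab}$ and $\mu^+_{ab}=-m^+_{ab}$ for $a\ne b$. Once a
direction $\zeta$ is fixed, let $\mu^\pm_{aa}$ be the identification
$h^{-1}:\Phi_a(F)_\zeta\to\Phi_a(F)_{-\zeta}$.

\begin{thm}[Kapranov--Soibelman]\label{thm:main}
Let $F\in\Perv^0(\CC,A')$ and $G\in\Perv^0(\CC,A'')$. The map \eqref{eq:TS} is an
isomorphism. Let $a',b'\in A'$ and $a'',b''\in A''$ be such that $a=a'+a''$ and
$b=b'+b''$ are distinct, and put $\zeta=(b-a)/|b-a|$. Then the component
\[
\Phi_{a'}(F)_\zeta\otimes\Phi_{a''}(G)_\zeta\longrightarrow
\Phi_{b'}(F)_{-\zeta}\otimes\Phi_{b''}(G)_{-\zeta}
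\]
of $\mu_{ab}^{\pm,F*G}$ is:

\smallskip
(a) zero, unless both $b'-a'$ and $b''-a''$ lie in $\RR_{\ge0}\zeta$;

\smallskip
(b) equal to $\mu^{\pm,F}_{a'b'}\otimes\mu^{\pm,G}_{a''b''}$, if they both do.
\end{thm}

For $\zeta\in S^1$ consider the nilpotent operators
\[
N_F^\pm=\sum_{b-a\in\RR_{>0}\zeta}c^\pm_{ab}
\]
on $\Phi(F)_\zeta$. The \emph{Stokes operator} is $\St^F_\zeta=1+N_F^-$. The
matrix element of $1\mp N^\pm_F$ from $a$ to $b$ is $h\mu^\pm_{ab}$ if
$b-a\in\RR_{\ge0}\zeta$, and is zero otherwise. As a morphism of local systems,
\eqref{eq:TS} intertwines $h\otimes h$ with $h$. So the theorem is the entrywise
form of the following.

\begin{refo}\label{refo}
For every $\zeta$, the map \eqref{eq:TS} is an isomorphism under which
\[
1+N^-_{F*G}=(1+N^-_F)\otimes(1+N^-_G),\qquad
1-N^+_{F*G}=(1-N^+_F)\otimes(1-N^+_G).
\]
\end{refo}

\paragraph{Proof of Theorem \ref{thm:main}.}
After a rotation we may assume $\zeta=1$. Put $A=A'\cup A''\cup(A'+A'')$. Choose
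a cone $C=\{|\arg w|\le\eta\}$, $\eta>0$, so thin that
\begin{equation}\label{eq:thin}
a,b\in A,\quad b-a\in C\quad\Longrightarrow\quad b-a\in\RR_{\ge0}.
\end{equation}
Let $L^-$ be its left (upper) edge and $L^+$ its right (lower) edge. We identify
the spaces of vanishing cycles for $L^\pm$ and $\RR_{\ge0}$ with those for $C$,
and omit the direction from the notation.

Let $V(F)$ be the space of sections of $F$ on a half-plane $\{\re w<-R\}$,
$R\gg0$. For $b\in A$ the ray $b-L^\pm$ comes from this half-plane and, by
\eqref{eq:thin}, meets $A$ only at $b$. Continue $f\in V(F)$ along this ray, and
let $\sigma_b^\pm f$ be the singular part of the result at $b$. This defines
\[
\sigma^\pm=(\sigma_b^\pm)_{b\in A}:V(F)\longrightarrow\Phi(F).
\]
The next two lemmas hold for any object of $\Perv^0(\CC,A)$, in particular for
$F$, $G$ and $E=F*G$.

\begin{lem}\label{lem:dec}
The map $\sigma^\pm$ is bijective. Its inverse $\tau^\pm$ sends
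$\phi\in\Phi_a(F)$ to the restriction of the unique section of $F$ on
$\CC\setminus(a+L^\pm)$ whose singular part at $a$ is $\phi$.
\end{lem}

\noindent{\sl Proof:}
By \eqref{eq:thin}, the rays $K_a=a+L^\pm$, $a\in A$, lie on distinct parallel
lines. Choose disjoint convex open neighborhoods $U_a\supset K_a$. For
$B\subset A$ and $K=\bigcup_{a\in B}K_a$, we get from \eqref{eq:delta}, excision
and \eqref{eq:convex}
\[
F(\CC\setminus K)=H^1_K(\CC,F)=\bigoplus_{a\in B}F(U_a\setminus K_a)/F(U_a)
=\bigoplus_{a\in B}\Phi_a(F).
\]
The last step uses that $U_a\setminus K_a$ is simply connected and misses $A$.
The composite takes a section to its singular parts. For $B=A$ the set
$\CC\setminus K$ is also simply connected and misses $A$, so the left side is
$V(F)$ and the composite is $\sigma^\pm$. The case $B=\{a\}$ gives the second
claim, since a section on $\CC\setminus K_a$ has no singular part at the other
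points of $A$. \qed

\begin{lem}\label{lem:cross}
We have $\sigma^+\tau^-=1+N_F^-$ and $\sigma^-\tau^+=1-N_F^+$.
\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\fill[gray!15] (0,0)--(3,0.9)--(6,0)--cycle;
\draw[dotted] (0,0)--(6,0);
\draw[very thick] (0,0)--(7,2.1) node[right]{$a+L^-$};
\draw[->] (-1,2.1) node[left]{$b-L^+$} --(1.2,1.44);
\draw (1.2,1.44)--(6,0);
\foreach \x in {0,2,4,6} \fill (\x,0) circle (2pt);
\node[below] at (0,-0.05){$a$};
\node[below] at (2,-0.05){$a_1$};
\node[below] at (4,-0.05){$a_r$};
\node[below] at (6,-0.05){$b$};
\node[above] at (3,0.95){$p$};
\end{tikzpicture}
\caption{The ray to $b$ crosses the cut from $a$ once.}\label{fig}
\end{figure}

\noindent{\sl Proof:}
Let $\phi\in\Phi_a(F)$ and view $f=\tau^-\phi$ as a section off the cut $a+L^-$.
Clearly $\sigma^+_af=\phi$. Let $b\ne a$ be in $A$. The ray $b-L^+$ meets the cut
if and only if $b-a\in L^-+L^+=C$, that is, $b-a\in\RR_{>0}$. If it does not,
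then $f$ is defined along the whole ray, including $b$, so $\sigma_b^+f=0$.

Otherwise the ray crosses the cut at one point $p$, from the left bank to the
right (Fig.~\ref{fig}). The germ which we continue from $p$ to $b$ is
\[
f_{\rm left}=f_{\rm right}+(f_{\rm left}-f_{\rm right}).
\]
The first summand continues as $f$ itself, which has no singular part at $b$.
The second is $u_a\phi$, continued along $[a,p]$. The triangle $apb$ lies in
$a+C$, so by \eqref{eq:thin} it meets $A$ only on its base. Hence
$[a,p]\cup[p,b]$ deforms into the path along $[a,b]$ which passes all the
intermediate points on the left. Thus $\sigma_b^+f=c^-_{ab}\phi$.

For the second identity, exchange $L^+$ and $L^-$. The triangle now lies to the
right of $[a,b]$. The cut is crossed from right to left, so the jump is
$-u_a\phi$. \qed

\medskip

Now let $\phi\in\Phi_{a'}(F)$ and $\psi\in\Phi_{a''}(G)$. Since
$(a'+L^\pm)+(a''+L^\pm)=a'+a''+L^\pm$, the section $\tau^\pm\phi*\tau^\pm\psi$ of
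$E$ is defined off the last ray. By \eqref{eq:sing}, its singular part is
$\phi*\psi$. The uniqueness in Lemma \ref{lem:dec} gives
\begin{equation}\label{eq:key}
\tau^\pm(\phi*\psi)=\tau^\pm\phi*\tau^\pm\psi .
\end{equation}
Convolution of sections commutes with restriction. So \eqref{eq:key} says that
both $\tau^+$ and $\tau^-$ carry \eqref{eq:TS} to one and the same map
$*:V(F)\otimes V(G)\to V(E)$. Consequently $(\tau^+)^{-1}\tau^-$ and
$(\tau^-)^{-1}\tau^+$ respect the product \eqref{eq:TS}. By Lemma
\ref{lem:cross}, these operators are $1+N^-$ and $1-N^+$. Finally,
\eqref{eq:TS} is bijective because the map on $V$ is (Proposition
\ref{prop:app}(c)). This proves Reformulation \ref{refo} and the theorem. \qed

\paragraph{Example: the sign for right avoidances.}
In \cite{KS} the proof is written for $m^-$, while the formula is stated for
both $m^-$ and $m^+$. Let us check that $m^+$ has to be replaced by
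$\mu^+=-m^+$.

Let $F$ have singularities $0,1$ and stalk $\kk e_0\oplus\kk e_1$ at $1/2$. Let
the monodromy be $e_0\mapsto e_0-e_1$, $e_1\mapsto e_1$ around $0$ and trivial
around $1$, and let $F_0=\kk e_1$, $F_1=\kk e_0$. Since $F_0\oplus F_1=F_{1/2}$,
Mayer--Vietoris gives $H^\bullet(\CC,F)=0$. The image of $u_0$ is $\kk e_1$, so
$c=c_{01}^F\neq0$. For $F*F$, with singularities $0,1,2$, the formula for left
avoidances gives $c^-_{02}=c\otimes c$ and $c_{12}c_{01}=2\,c\otimes c$. Then
\eqref{eq:PL} forces $c^+_{02}=-c\otimes c$.

\subsection{The Leibniz rule}

Let $\kk$ have characteristic $0$. For $\omega\in\RR_{>0}\zeta$, the \emph{alien
derivative} $\Delta_\omega^F$ is the operator on $\Phi(F)_\zeta$ whose only
nonzero matrix elements go from $a$ to $b=a+\omega$ and are given by \'Ecalle's
average (cf.\ \cite[Prop.~2.2.8]{KS})
\[
c^\Delta_{ab}=\sum_{\eps\in\{+,-\}^r}\frac{p!\,q!}{(r+1)!}\,c^\eps_{ab}.
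\]
Here $p$ and $q$ count the signs $+$ and $-$ in $\eps$. We recover
\cite[Th.~2.3.10]{KS}, using the customary Beta integral for these weights
(cf.\ \cite{S}).

\begin{cor}
(a) $\log\St^F_\zeta=\sum_{\omega\in\RR_{>0}\zeta}\Delta^F_\omega$.

\smallskip
(b) $\Delta_\omega^{F*G}=\Delta^F_\omega\otimes1+1\otimes\Delta_\omega^G$.
\end{cor}

\noindent{\sl Proof:}
(a) For $I=\{i_1<\dots<i_n\}\subset\{1,\dots,r\}$ put
$c_I=c^-_{a_{i_n}b}\cdots c^-_{a_{i_1}a_{i_2}}c^-_{aa_{i_1}}$, with
$c_\emptyset=c^-_{ab}$. Removing the plus signs one at a time by \eqref{eq:PL},
we get $c^\eps_{ab}=\sum(-1)^{|I|}c_I$, the sum being over all $I$ on which
$\eps$ equals $+$. Since $p!\,q!/(r+1)!=\int_0^1t^p(1-t)^q\,dt$, the sequences
$\eps$ equal to $+$ on a given $I$ have total weight $\int_0^1t^{|I|}dt$. So
\[
c^\Delta_{ab}=\sum_I\frac{(-1)^{|I|}}{|I|+1}\,c_I,
\]
which is the matrix element of $\log(1+N_F^-)$.

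(b) Take logarithms in $\St_\zeta^{F*G}=(\St^F_\zeta\otimes1)(1\otimes\St^G_\zeta)$,
a product of commuting unipotent operators. Then compare the components which
shift the grading by $\omega$. \qed

\appendix
\section{Appendix: basic properties of $\Perv^0(\CC)$}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

In finite rank, part (a) below is in \cite[Th.~2.29]{KKP}, and parts (b), (c)
are in \cite[Ch.~2]{FJ}. We claim no novelty for the arguments. They use proper
base change, the K\"unneth formula for compact spaces, and homotopy invariance:
a deformation retraction does not change the cohomology of a sheaf which is
constant along its trajectories. None of these requires finite rank
\cite[Ch.~II]{KaS}.

\begin{prop}\label{prop:app}
(a) The perverse sheaves on $\CC$ with singularities in $A$ and no cohomology
are the $F[1]$, where $F$ is a sheaf, locally constant off $A$, with
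$H^\bullet(\CC,F)=0$.

\smallskip
(b) Let $F\in\Perv^0(\CC,A')$ and $G\in\Perv^0(\CC,A'')$. Then
$E^q=R^qs_*(F\boxtimes G)$ vanishes for $q\ne1$, and $E=E^1$ lies in
$\Perv^0(\CC,A'+A'')$.

\smallskip
(c) The map $*:V(F)\otimes V(G)\to V(E)$ is bijective.
\end{prop}

\noindent{\sl Proof:}
If a sheaf $M$ is locally constant off a finite set, then $H^q(\CC,M)=0$ for
$q\geq2$. Indeed, cover $\CC$ by parallel open strips and half-planes, with no
triple overlaps and at most one singularity in each, and apply
\eqref{eq:convex}.

\smallskip

(a) A perverse sheaf $\mathcal F$ has cohomology sheaves $F$ in degree $-1$ and
$Q$ in degree $0$, with $Q$ supported on $A$. If $\mathcal F$ has no cohomology,
the exact sequence $H^0(\CC,\mathcal F)\to H^0(\CC,Q)\to H^2(\CC,F)=0$ gives
$Q=0$. Conversely, if $H^0(\CC,F)=0$, then $F$ has no sections supported at a
point, so $F[1]$ is perverse.

\smallskip

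(b) Use the coordinates $(x,w)$ for the point $(x,w-x)\in\CC^2$. For $w$ in a
bounded set, $F\boxtimes G$ is locally constant on $\{|x|\ge\rho\}$, $\rho\gg0$.
Retracting in $x$, we can replace $s$ by its proper restriction to
$\{|x|\le\rho\}$. Therefore
\[
E^q_w=H^q(\CC,M_w),\qquad M_w=F\otimes G(w-\cdot),
\]
and $E^q=0$ for $q\geq2$. Let $w_0\notin A'+A''$, and choose a smooth compactly
supported function $\chi$ equal to $0$ near $A'$ and to $1$ near $w_0-A''$. For
$w$ near $w_0$, the change of variable $x\mapsto x+\chi(x)(w-w_0)$ makes
$F\boxtimes G$ constant in $w$. So each $E^q$ is locally constant off $A'+A''$.

Let $P=\{\re x<-R\}$ with $R\gg0$, and let $\re w<-2R$. The half-planes $P$ and
$w-P$ cover $\CC$ and meet in a strip free of singularities of $M_w$. On $P$ the
sheaf $F$ is constant, and $P$ contains $w-A''$. Retracting both $P$ and $\CC$
onto a closed disk in $P$ around $w-A''$, we find
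\[
H^\bullet(P,M_w)=V(F)\otimes H^\bullet(\CC,G)=0 .
\]
Symmetrically, $H^\bullet(w-P,M_w)=0$. By Mayer--Vietoris, $E^0_w=0$ and the
coboundary
\begin{equation}\label{eq:MV}
\partial:V(F)\otimes V(G)=H^0\bigl(P\cap(w-P),M_w\bigr)\longrightarrow E_w=V(E)
\end{equation}
is bijective. In particular, $E^0$ is supported on $A'+A''$. Retraction onto a
large closed bidisk and the K\"unneth formula give
$H^\bullet(\CC^2,F\boxtimes G)=0$. So $E^0$ has no global sections and must
vanish. It follows that $H^\bullet(\CC,E)=0$.

\smallskip

(c) It is enough to identify $*$ with $\pm\partial$. Put $Y=\CC\setminus P$, and
write $\kk_S$ for the constant sheaf on $S$ extended by zero. For $f\in F(P)$,
the class $\delta f\in\operatorname{Ext}^1(\kk_Y,F)$ is given by $f:\kk_P\to F$
and the resolution $0\to\kk_P\to\kk_\CC\to\kk_Y\to0$. The same holds for
$g\in G(P)$. Their cross product is therefore given, up to a universal sign, by
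$f\boxtimes g$ and the product resolution
\[
0\to\kk_{P\times P}\to\kk_{P\times\CC}\oplus\kk_{\CC\times P}\to\kk_{\CC^2}
\to\kk_{Y\times Y}\to0 .
\]
This is the Mayer--Vietoris sequence of $\Omega=(P\times\CC)\cup(\CC\times P)$,
spliced with the sequence of the pair $(\CC^2,\Omega)$. Hence $f*g$ is, up to
that sign, the restriction to $s^{-1}\{\re w<-2R\}$ of the Mayer--Vietoris
coboundary of $f\boxtimes g$ in $H^1(\Omega,F\boxtimes G)$. On the fiber over
$w$ this is \eqref{eq:MV}. \qed

\end{document}
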